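\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\e{\mathbf e}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pl\"ucker ratios and automorphisms]
{Pl\"ucker ratios and automorphisms of regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected regular semisimple Hessenberg variety properly contained in $\Fl(\C^n)$.
Jang, Kuroki, Masuda, Sato and Zeng proved that the reductive part of $\Aut^0(X)$ is a torus of dimension $n-1$, and that the component group of $\Aut(X)$ embeds in the automorphism group of the GKM graph of $X$.
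We give a short elementary proof, which also yields the later theorem of Masuda, Sato and Zeng that $\Aut^0(X)$ equals this torus.
The new step uses ratios of Pl\"ucker coordinates to show that the torus is its own centralizer in the whole of $\Aut(X)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and write $[n]=\{1,\dots,n\}$.
Given a complex $n\times n$ matrix $S$ with distinct eigenvalues and a non-decreasing function $h\colon[n]\to[n]$ with $h(j)\ge j$, the regular semisimple Hessenberg variety is
\[
\Hess(S,h)=\{(V_1\subset\dots\subset V_n)\in\Fl(\C^n)\mid SV_j\subset V_{h(j)}\text{ for all }j\in[n]\},
\]
where $\Fl(\C^n)$ is the variety of complete flags in $\C^n$.
De Mari, Procesi and Shayman \cite{DPS} showed that it is smooth, so it is irreducible as soon as it is connected.

Conjugating $S$ only translates $\Hess(S,h)$ inside $\Fl(\C^n)$, so we take $S=\diag(s_1,\dots,s_n)$.
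Let $\T\subset\GL_n(\C)$ be the diagonal torus and put $T=\T/\C^*$.
This algebraic torus acts on $\Fl(\C^n)$, with the $n!$ permutation flags as its fixed points.
The subvariety $\Hess(S,h)$ is $T$-stable and contains all of them.
Its fixed points and $T$-stable curves form a labelled graph $\mathcal G_h$, the GKM graph (see Subsection~\ref{subsec:GKM}).

The aim of this note is a simple proof of the theorem below, in which $\Aut^0$ stands for the identity component of the automorphism group.

\begin{theorem}\label{theo:main}
Suppose that $X=\Hess(S,h)$ is connected and $X\ne\Fl(\C^n)$. Then
\begin{enumerate}
\item $\Aut^0(X)=T$, and in particular the reductive part of $\Aut^0(X)$ is $T$;
\item $\Aut(X)/{\Aut^0(X)}$ is isomorphic to a subgroup of $\Aut(\mathcal G_h)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The assertion about the reductive part and statement (2) make up the main theorem of Jang, Kuroki, Masuda, Sato and Zeng \cite[Theorem 1.1]{JKMSZ}.
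They bound the rank of a compact torus acting on $X$ by restricting to copies of $\Fl(\C^3)$.
They then exclude non-abelian compact groups by GKM theory and results of \cite{AMS,KL} on the dot action.
For statement (2) they prove that the component group is finite for every projective GKM manifold, pass to a maximal compact subgroup, and study its elementary abelian $p$-subgroups.

(2) The equality $\Aut^0(X)=T$ is due to Masuda, Sato and Zeng \cite[Theorem 6.1]{MSZ}, whose proof takes the theorem of \cite{JKMSZ} as an input.
They show that $T$ is central in $\Aut^0(X)$, and they eliminate the unipotent radical by restricting vector fields to smaller flag varieties, whose automorphism groups are known.

(3) The whole of $\Aut(X)$ is described by Demazure's theory \cite{Dem} in the toric case $h=(2,3,\dots,n,n)$, and by Brosnan et al.\ \cite{BEHLLMS} in the hypersurface case $h=(n-1,n,\dots,n)$.
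\end{remark}

We deduce both parts of Theorem~\ref{theo:main} from two facts:
\begin{enumerate}
\item[(A)] every automorphism of $X$ that commutes with $T$ belongs to $T$;
\item[(B)] every element of $\Aut^0(X)$ commutes with $T$.
\end{enumerate}
Fact (B) is \cite[Proposition 5.1]{MSZ}.
We prove it by the weight argument of that paper, shortened by using a single equation of $X$ in place of a coordinate system on $X$.
Our contribution is a direct proof of (A).
An automorphism commuting with $T$ must rescale certain ratios of Pl\"ucker coordinates, because each of them spans a weight space in a suitable chart.
A $2\times2$ determinant then shows that the scalars are those of an element of $T$.

Since (A) concerns arbitrary automorphisms, it disposes at once of larger tori, additive groups and finite groups commuting with $T$, which are treated separately in \cite{JKMSZ,MSZ}.
We need no cohomology of $X$, no compact subgroups, no finiteness theorem for the component group, and no knowledge of the automorphisms of flag varieties.
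The argument relies only on the irreducibility of $X$ and on the description of the Lie algebra of $\Aut^0(X)$ by vector fields.
Moreover, the proof of (A) never uses the equations of $X$, so it gives a more general statement.

\begin{theorem}\label{theo:centralizer}
Let $X\subset\Fl(\C^n)$ be an irreducible closed $T$-stable subvariety containing all permutation flags.
Then $T$ acts effectively on $X$ and is its own centralizer in $\Aut(X)$.
\end{theorem}

Section~\ref{sect:stable} proves Theorem~\ref{theo:centralizer}, and Section~\ref{sect:Hess} proves (B) and Theorem~\ref{theo:main}.
Section~\ref{sect:obs}, which is not needed for either theorem, records what the same argument says about $\Aut^0(X)$ for any $X$ as in Theorem~\ref{theo:centralizer}.

\section{Automorphisms commuting with the torus}\label{sect:stable}

In this section $X$ is as in Theorem~\ref{theo:centralizer}.

\subsection{Charts and weights}
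The character group of $T$, written additively, is
\[
\Lambda=\Big\{\sum_{i=1}^n a_it_i\ \Big|\ a_i\in\Z,\ \sum_{i=1}^n a_i=0\Big\},
\]
where $t_i$ sends $\tau=\diag(\tau_1,\dots,\tau_n)$ to $\tau_i$.
A function $u$ on a $T$-stable open subset of $X$ has \emph{weight} $\chi\in\Lambda$ if $u(\tau x)=\chi(\tau)u(x)$ for all $\tau\in T$.

We represent a flag by an invertible matrix whose first $k$ columns span $V_k$ for each $k$.
We identify $w\in\mathfrak S_n$ with the permutation matrix having $1$ in the positions $(w(k),k)$, and write $\e_w$ for the flag it represents.
The flags represented by $wz$, with $z=(z_{ij})$ lower unitriangular, form an open neighborhood of $\e_w$ in $\Fl(\C^n)$, which is an affine space with coordinates $z_{ij}$ $(i>j)$.
Let $U_w$ be its intersection with $X$.
This is a dense $T$-stable affine open subset of $X$.
Its coordinate ring $R_w$ is generated by the $z_{ij}$, possibly with relations.

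The characters $\beta_k=t_{w(k+1)}-t_{w(k)}$ $(k\in[n-1])$ form a basis of $\Lambda$.
An element $\tau\in T$ acts on $U_w$ by conjugating $z$ by $w^{-1}\tau w$, so
\begin{equation}\label{eq:weight}
z_{ij}\text{ has weight }\ t_{w(i)}-t_{w(j)}=\beta_j+\dots+\beta_{i-1}.
\end{equation}
The $z_{ij}$ and the $\beta_k$ depend on $w$, and we write $z^w_{ij}$ when the chart has to be specified.
The next lemma is standard; compare \cite{GS} for (3).

\begin{lemma}\label{lemm:chart}
For every $w\in\mathfrak S_n$ the following hold.
\begin{enumerate}
\item Each weight occurring in $R_w$ is a non-negative combination of the $\beta_k$.
\item The subspace of $R_w$ of weight $\beta_k$ is spanned by $z_{k+1,k}$.
\item $U_w=\{x\in X\mid \e_w\in\overline{Tx}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the monomials in the $z_{ij}$ span $R_w$, (1) and (2) follow from \eqref{eq:weight}.
The element $\tau$ with $\tau_{w(i)}=\varepsilon^i$ multiplies $z_{ij}$ by $\varepsilon^{i-j}$, so $\tau x\to\e_w$ as $\varepsilon\to0$ for any $x\in U_w$.
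On the other hand, $X\setminus U_w$ is closed and $T$-stable and does not contain $\e_w$.
This gives (3).
\end{proof}

\subsection{Pl\"ucker ratios}
For a sequence $I=(i_1,\dots,i_k)$ of distinct elements of $[n]$, let $p_I$ be the minor formed from the rows $i_1,\dots,i_k$, in this order, and the first $k$ columns of a matrix.
By a \emph{Pl\"ucker ratio} we mean a quotient
\[
p_{Kb}/p_{Ka},
\]
where $K$ is a possibly empty sequence of this kind, $a\ne b$ are indices not in $K$, and $Ka$ is $K$ followed by $a$.
It depends only on the flag that the matrix represents.
Each $p_I$ is nonzero at some permutation flag, so each Pl\"ucker ratio is a well-defined \emph{nonzero} element of the function field $\C(X)$.

Evaluating on $wz$, where both minors are triangular, we find
\begin{equation}\label{eq:coordinate}
z^w_{ij}=p_{Kb}/p_{Ka}\quad\text{for }K=(w(1),\dots,w(j-1)),\ a=w(j),\ b=w(i).
\end{equation}
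Similarly, in the chart $U_{\id}$ and for $i\ge j+2$,
\begin{equation}\label{eq:minor}
z_{ij}-z_{i,j+1}z_{j+1,j}=p_{Kb}/p_{Ka}\quad\text{for }K=(1,\dots,j-1,j+1),\ a=j,\ b=i,
\end{equation}
because here $p_{Ka}=-1$ and
$p_{Kb}=\det\left(\begin{smallmatrix}z_{j+1,j}&1\\ z_{ij}&z_{i,j+1}\end{smallmatrix}\right)$.

\subsection{Proof of Theorem~\ref{theo:centralizer}}
By \eqref{eq:coordinate}, no $z^w_{ij}$ vanishes identically on $X$.
Hence every member of the basis $\beta_1,\dots,\beta_{n-1}$ of $\Lambda$ occurs as a weight in $R_w$, and $T$ acts effectively.

Let $f\in\Aut(X)$ commute with $T$.
Then $f$ permutes the $T$-fixed points, and the field automorphism $f^*$ of $\C(X)$ preserves weights.

\smallskip
\noindent\emph{Step 1: $f$ preserves every chart.}
Let $f(\e_w)=\e_v$.
By Lemma~\ref{lemm:chart}(3) we have $f(U_w)=U_v$, so the weights $t_{v(k+1)}-t_{v(k)}$ of $R_v$ also occur in $R_w$.
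Lemma~\ref{lemm:chart}(1) then gives $w^{-1}v(k)<w^{-1}v(k+1)$ for all $k$, that is, $v=w$.

\smallskip
\noindent\emph{Step 2: every Pl\"ucker ratio is an eigenvector of $f^*$.}
Given $p_{Kb}/p_{Ka}$, choose $w$ so that the sequence $(w(1),\dots,w(n))$ begins with $K,a,b$.
By \eqref{eq:coordinate}, the ratio equals $z^w_{k+1,k}$, where $k$ is the length of $Ka$.
By Lemma~\ref{lemm:chart}(2) it spans a weight space of $R_w$, and $f^*$ preserves this space by Step 1.

\smallskip
\noindent\emph{Step 3: the eigenvalues come from $T$.}
We work in $U_{\id}$.
By \eqref{eq:coordinate} and Step 2, $f^*z_{ij}=c_{ij}z_{ij}$ with $c_{ij}\in\C^*$.
For $i\ge j+2$, the nonzero functions $z_{ij}$ and $z_{i,j+1}z_{j+1,j}$ are thus eigenvectors of $f^*$, and so is their difference, by \eqref{eq:minor} and Step 2.
A difference of eigenvectors with distinct eigenvalues is never an eigenvector. Therefore
\[
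c_{ij}=c_{i,j+1}\,c_{j+1,j}.
\]
Define $\tau\in T$ by $\tau_{j+1}/\tau_j=c_{j+1,j}$ for $j\in[n-1]$.
Induction on $i-j$ gives $c_{ij}=\tau_i/\tau_j$ for all $i>j$.
So $f$ and $\tau$ agree on the dense subset $U_{\id}$, and $f=\tau$. \qed

\section{Regular semisimple Hessenberg varieties}\label{sect:Hess}

Now let $X=\Hess(S,h)$ be connected and different from $\Fl(\C^n)$.
As noted in the introduction, $X$ satisfies the hypotheses of Theorem~\ref{theo:centralizer}.
In particular $T\subset\Aut^0(X)$.

\subsection{Vector fields on $\Hess(S,h)$}
We use the following general fact \cite{MO}.
For any complex projective variety $Y$, the normal subgroup $\Aut^0(Y)$ of $\Aut(Y)$ is a connected algebraic group.
Its Lie algebra is the space of global vector fields on $Y$, that is, of derivations of $\mathcal O_Y$, and the adjoint action is the natural action on vector fields.

Under $T$, the space of vector fields on $X$ is a direct sum of weight spaces.
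We say that $D$ has weight $\lambda\in\Lambda$ if $\tau^*\circ D=\lambda(\tau)\,D\circ\tau^*$ for all $\tau\in T$.
Such a derivation sends functions of weight $\chi$ to functions of weight $\chi+\lambda$.
The idea of choosing a chart adapted to $\lambda$ in the next proof is taken from \cite[Proposition 5.1]{MSZ}.

\begin{proposition}\label{prop:fields}
Every global vector field on $X$ is $T$-invariant.
\end{proposition}

\begin{proof}
We show that a vector field $D$ of weight $\lambda=\sum a_it_i\ne0$ is zero.
Choose $w$ with $a_{w(1)}\ge\dots\ge a_{w(n)}$ and work in $U_w$. We have
\[
\lambda=-\sum_{k=1}^{n-1}m_k\beta_k,\qquad m_k=a_{w(1)}+\dots+a_{w(k)}.
\]
Every $m_k$ is positive, being a proper partial sum of a nonzero non-increasing sequence with sum zero.
If $(i,j)\ne(n,1)$, the weight $\lambda+\beta_j+\dots+\beta_{i-1}$ of $Dz_{ij}$ has a negative coefficient at $\beta_1$ or at $\beta_{n-1}$.
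By Lemma~\ref{lemm:chart}(1),
\begin{equation}\label{eq:vanish}
Dz_{ij}=0\qquad\text{for }(i,j)\ne(n,1).
\end{equation}

Since $X\ne\Fl(\C^n)$, we have $h(1)<n$, so $(S-s_{w(1)}I)V_1\subset V_{n-1}$ on $X$.
Thus the $(n,1)$ entry of $(wz)^{-1}(S-s_{w(1)}I)wz$ vanishes on $U_w$:
\[
(s_{w(n)}-s_{w(1)})\,z_{n1}+\sum_{k=2}^{n-1}(s_{w(k)}-s_{w(1)})\,(z^{-1})_{nk}\,z_{k1}=0.
\]
For $k\ge2$, the entry $(z^{-1})_{nk}$ is a polynomial in the $z_{ij}$ with $j\ge2$.
As $s_{w(n)}\ne s_{w(1)}$, this equation expresses $z_{n1}$ as a polynomial in the other $z_{ij}$, so $Dz_{n1}=0$ too.
Hence $D$ vanishes on the dense open set $U_w$, and $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:main}(1)$]
By Proposition~\ref{prop:fields}, conjugation by $T$ is trivial on the Lie algebra of the connected group $\Aut^0(X)$, hence on the group itself.
Theorem~\ref{theo:centralizer} now gives $\Aut^0(X)=T$.
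\end{proof}

\subsection{The GKM graph and the component group}\label{subsec:GKM}
The vertices of $\mathcal G_h$ are the $T$-fixed points of $X$.
Its edges are the irreducible $T$-stable curves in $X$, each of which is a projective line through two fixed points.
An edge $e$ oriented away from a vertex $p$ is labelled by the character $\alpha(e)\in\Lambda$ through which $T$ acts on the tangent line of $e$ at $p$.
As in \cite{JKMSZ}, an automorphism of $\mathcal G_h$ is a pair $(\varphi,\phi)$, consisting of an automorphism $\varphi$ of the underlying graph and an automorphism $\phi$ of $\Lambda$, such that $\alpha(\varphi(e))=\phi(\alpha(e))$ for every oriented edge $e$.
(There $\Lambda$ appears as the second cohomology of the classifying space of the maximal compact subgroup of $T$.)
The homomorphism $\Psi$ below is also the one considered in \cite{JKMSZ}.

\begin{proof}[Proof of Theorem~$\ref{theo:main}(2)$]
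By part (1), $T$ is normal in $\Aut(X)$.
So each $f\in\Aut(X)$ permutes the fixed points and the stable curves, which gives a graph automorphism $\varphi_f$.
It also gives an automorphism $\phi_f$ of $\Lambda$, defined by $\phi_f(\chi)(\tau)=\chi(f^{-1}\tau f)$.
If $T$ acts on a tangent vector $\xi$ at a fixed point through $\chi$, then
\[
\tau_*f_*\xi=f_*(f^{-1}\tau f)_*\xi=\phi_f(\chi)(\tau)\,f_*\xi .
\]
Hence $f\mapsto(\varphi_f,\phi_f)$ is a homomorphism
\[
\Psi\colon\Aut(X)\to\Aut(\mathcal G_h),
\]
and its kernel contains $T$.
Conversely, if $\phi_f$ is the identity, then $f$ commutes with $T$, so $f\in T$ by Theorem~\ref{theo:centralizer}.
Thus $\ker\Psi=T=\Aut^0(X)$.
\end{proof}

\begin{remark}
The group $\Aut(\mathcal G_h)$ is computed in \cite[Section 3]{JKMSZ}.
Its structure was not needed above, but it is quickly recalled.
The edges at $\e_w$ have the labels $t_{w(i)}-t_{w(j)}$ with $j<i\le h(j)$, and they lead to the vertices $\e_{w(i,j)}$, where $(i,j)$ is a transposition \cite{Tym}.
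Connectedness means that $h(j)>j$ for $j<n$ \cite{DPS}, so these labels determine $w$, and $\phi$ determines $\varphi$.
Also $\phi$ permutes the set of all labels, which is the root system $A_{n-1}$ with $n\ge3$.
So $\Aut(\mathcal G_h)$ embeds in the automorphism group $\mathfrak S_n\times\{\pm1\}$ of this root system.
It contains $\mathfrak S_n$, acting by left multiplication, and is therefore $\mathfrak S_n$ or $\mathfrak S_n\times\{\pm1\}$.
\end{remark}

\section{An observation on root subgroups}\label{sect:obs}

For $a\ne b$, let $E_{ab}$ be the matrix unit, so that $\{I+cE_{ab}\mid c\in\C\}$ is a root subgroup of $\GL_n(\C)$.
In \cite[Section 4]{JKMSZ}, the fact that no root subgroup preserves a proper subvariety $\Hess(S,h)$ of $\Fl(\C^n)$ is offered as evidence that the unipotent radical is trivial.
The arguments above show that root subgroups are indeed the only thing to check.

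\begin{proposition}
For $X$ as in Theorem~$\ref{theo:centralizer}$, the group $\Aut^0(X)$ is generated by $T$ and the images of the root subgroups that preserve $X$.
\end{proposition}

\begin{proof}
It suffices to show that every nonzero vector field $D$ of some weight $\lambda$ comes from the Lie algebra of one of these groups.
If $\lambda=0$, the flow of $D$ commutes with $T$, so it lies in $T$ by Theorem~\ref{theo:centralizer}.

If $\lambda\ne0$, choose $w$ as in the proof of Proposition~\ref{prop:fields}.
The derivation of \eqref{eq:vanish} applies to the present $X$.
The weight of $Dz_{n1}$ is $\sum_k(1-m_k)\beta_k$, which has no positive coefficient, so $Dz_{n1}$ is a constant by \eqref{eq:weight}.
This constant is nonzero because $D\ne0$.
Hence $\partial/\partial z_{n1}$ preserves the ideal of $U_w$ in the polynomial ring and induces a nonzero multiple of $D$.
By Taylor's formula, the translations $z_{n1}\mapsto z_{n1}+c$ preserve $U_w$.
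They are induced by the matrices $I+cE_{w(n)w(1)}$, which therefore preserve $X=\overline{U_w}$.
\end{proof}

For $X=\Fl(\C^n)$ this recovers the classical equality $\Aut^0(\Fl(\C^n))=\mathrm{PGL}_n(\C)$.

\end{document}
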